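# The lightest $Z_2$ vortex of the three-triplet $SU(2)$ gauge model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(2)$ gauge theory of three triplets with a $120^\circ$ vacuum is a local counterpart of the triangular antiferromagnet. Its $Z_2$ vortices have been studied by comparing two Ansätze. We minimize the energy over the whole non-trivial sector, with no symmetry assumption and for all values of the couplings. The minimum is attained, and every minimizer is an axially symmetric vortex with an Abelian gauge field, four radial profiles and a ferromagnetically canted core. It is strictly lighter than both earlier Ansätze, the lighter of which does not solve the field equations. At large quartic coupling their energies diverge while the minimum stays bounded. For one choice of the mixing potential we compute its limit exactly.

## I. Introduction

When adjoint scalars break $SU(2)$ to its center, magnetic flux tubes carry a charge in $Z_2$. Such vortices go back to Nielsen and Olesen [1]. De Vega and Schaposnik obtained solutions with two triplets by embedding the Abelian vortex [2]. The same charge labels the defects of the triangular Heisenberg antiferromagnet, for which Kawamura and Miyashita described two textures, called Type I and Type II [3].

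Cabra, Lozano and Schaposnik [4] connected these subjects through a gauge model with three triplets. They proposed an Ansatz for each texture, reduced both energies to that of the Abelian Higgs model, and concluded from a numerical fit that Type II is lighter. Fermion zero modes in these backgrounds were studied in [5].

A comparison of Ansätze does not identify the ground state of a sector. For center vortices, a lower bound valid for arbitrary fields is known at the Bogomolny point of a different, flavor-symmetric model [6]. Recent work on $SO(3)$ vortices with tetrahedral holonomy treats symmetric solutions and their fluctuations [7]. Even in the Abelian Higgs model, global minimality of the unit vortex at every coupling was proved only recently, by Murakami [8]. That proof selects one zero of the Higgs field, builds a distance function with convex sublevel sets, and obtains a magnetic Pólya–Szegő inequality.

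Here we determine the lightest $Z_2$ vortex of the model of [4] at every coupling. We follow the strategy of [8] for the rearrangement step and derive the required estimate in full. Two further problems must be solved. First, non-Abelian flux is not additive and there are no integer local degrees, so we work with holonomies and odd cuts. Second, there are nine scalar components instead of one modulus. We reduce them to three gauge-invariant functions that can be rearranged simultaneously.

## II. $Z_2$ vortices

### A. The model and the result

We begin with the energy of the unit Abelian vortex,

$$
E_{Ab}(\lambda)=\min\,2\pi\!\int_0^\infty\!\Big[\frac{k'^2}{2r^2}+\frac12\Big(f'^2+\frac{k^2f^2}{r^2}\Big)+\frac\lambda4(f^2-1)^2\Big]r\,dr ,
$$

where $k(0)=f(\infty)=1$. It grows logarithmically as $\lambda\to\infty$ [9]. Rescaling $r$ gives

$$
E_{Ab}(t^2\lambda)\le t\,E_{Ab}(\lambda),\qquad t\ge1. \tag{1}
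$$

The static energy of the three-triplet model is

$$
E=\int d^2x\,\Big[\frac12|\vec B|^2+\frac12\sum_{a=1}^3|D\vec\Phi_a|^2+V\Big], \tag{2}
$$

$$
V=\frac\lambda4\sum_{a=1}^3(|\vec\Phi_a|^2-1)^2+V_m\big(|\vec\Phi_1+\vec\Phi_2+\vec\Phi_3|\big),\qquad V_m(y)=\mu^2y^2+\lambda_4y^4 .
$$

Here $D_i=\partial_i+\vec A_i\times$ and $\vec B=\vec F_{12}$. We have scaled the gauge coupling $e$ and the vacuum length $\eta$ to one. Thus $E,\lambda,\mu^2,\lambda_4$ stand for $E/\eta^2,\ \lambda/e^2,\ \mu^2/e^2\eta^2,\ \lambda_4/e^2$.

A vacuum consists of three unit vectors at $120^\circ$, so the vacuum manifold is $SO(3)$. Let $\mathcal C$ be the set of smooth finite-energy fields on the plane such that $V\to0$ as $|x|\to\infty$ and large circles represent the non-trivial element of $\pi_1(SO(3))$.

In the Type I Ansatz of [4], all three triplets wind in one plane, and the energy is $E^{(I)}=3E_{Ab}(\lambda/3)$. The Type II Ansatz belongs to the larger family

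$$
\begin{aligned}
\vec\Phi_1&=(0,0,g(r)),\\
\vec\Phi_{2,3}&=(\pm u(r)\cos n\theta,\ \pm u(r)\sin n\theta,\ -h(r)),\\
\vec A_i&=-n\,(1-k(r))\,\partial_i\theta\,(0,0,1),\qquad n=\pm1 .
\end{aligned} \tag{3}
$$

It is the special case $g=1$, $h=\frac12$, $u=\frac{\sqrt3}2f$.

This special case is not a solution. The third component of the equation for $\vec\Phi_2$ becomes $\lambda(f^2-1)=0$, which contradicts $f(0)=0$. As a trial field it has potential $\frac9{32}\lambda(f^2-1)^2$. Rescaling $r$ by $\sqrt{2/3}$ shows that its least energy is

$$
E^{(II)}=\tfrac32E_{Ab}(\lambda/2).
$$

The argument $8\lambda/9$ given in [4] omits a factor $9/16$ in the potential.

**Theorem.** *Let $\lambda>0$, $\mu^2>0$ and $\lambda_4\ge0$. The energy (2) attains its minimum $T$ on $\mathcal C$, and $T$ equals the minimum of the radial functional (20) below.*

*Up to a translation, a gauge transformation and a relabelling of the triplets, every minimizer has the form (3). The profile $u$ increases strictly from $0$ to $\sqrt3/2$. The profiles $h$ and $g$ decrease strictly to $1/2$ and $1$. For $r>0$,*

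$$
u^2+h^2<1<g<2h. \tag{4}
$$

The proof occupies Secs. B–F. We write $x_+=\max(x,0)$ and $x_-=(-x)_+$.

### B. Reduction to three functions

Let $e_1=(1,0)$ and $e_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$. There is a unique decomposition

$$
\vec\Phi_a=\vec s+Me_a,\qquad \vec s=\tfrac13\sum_a\vec\Phi_a,
$$

with $M$ a real $3\times2$ matrix. Its singular values $\sigma_1\ge\sigma_2\ge0$ are gauge invariant and locally Lipschitz. In a vacuum, $\vec s=0$ and $\sigma_1=\sigma_2=1$. For an arbitrary field in $\mathcal C$, define

$$
u=\tfrac{\sqrt3}2\sigma_2,\qquad h=\tfrac12\sigma_1+|\vec s|,\qquad g=\sigma_1-|\vec s|. \tag{5}
$$

The set $Z=\{\sigma_2=0\}$ is compact. Outside $Z$, write $M=RP$ with $P=(M^TM)^{1/2}$. The two columns of $R$ and their cross product form a smooth frame $O\in SO(3)$. Let $\vec\omega_i$ be the gauge potential in the gauge $O=1$, and put $|\omega|^2=\sum_i|\vec\omega_i|^2$. We set $\omega=0$ on $Z$. Since the charge is non-trivial, $Z$ is not empty.

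**Gradient energy.** At a point outside $Z$, use the gauge $O=1$ and constant bases in which $P$ is diagonal at that point. With $p_i=\partial_iP_{12}$, we have almost everywhere

$$
|D_iM|^2=(\partial_i\sigma_1)^2+(\partial_i\sigma_2)^2+\sigma_2^2(\omega_i^1)^2+\sigma_1^2(\omega_i^2)^2+(p_i+\sigma_1\omega_i^3)^2+(p_i-\sigma_2\omega_i^3)^2. \tag{6}
$$

This includes the set $\sigma_1=\sigma_2$, where the traceless part of $P$ has zero gradient almost everywhere. The last two terms add up to at least $2\sigma_2^2(\omega_i^3)^2$. Hence

$$
|DM|^2\ge|\nabla\sigma_1|^2+|\nabla\sigma_2|^2+\sigma_2^2|\omega|^2 .
$$

This also holds almost everywhere on $Z$, where $\nabla\sigma_2=0$ and $|\nabla\sigma_1|\le|DM|$. Using $\sum_a|D\vec\Phi_a|^2=3|D\vec s|^2+\frac32|DM|^2$ and $|D\vec s|\ge|\nabla|\vec s||$, we obtain

$$
\tfrac12\sum_a|D\vec\Phi_a|^2\ge|\nabla u|^2+u^2|\omega|^2+|\nabla h|^2+\tfrac12|\nabla g|^2. \tag{7}
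$$

**Potential.** Let $v=(\cos\alpha,\sin\alpha)$ be an eigenvector of $P$ with eigenvalue $\sigma_1$. The angles of the $e_a$ are multiples of $2\pi/3$, so $|\vec\Phi_a|^2=N+\zeta\cdot e_a$, where

$$
N=|\vec s|^2+\tfrac12(\sigma_1^2+\sigma_2^2),\qquad
\zeta=2M^T\vec s+\tfrac12(\sigma_1^2-\sigma_2^2)(\cos2\alpha,-\sin2\alpha).
$$

It follows that

$$
\sum_a(|\vec\Phi_a|^2-1)^2=3(N-1)^2+\tfrac32|\zeta|^2=(N+|\zeta|-1)^2+2\big(1-N+\tfrac12|\zeta|\big)^2 .
$$

The triangle inequality gives

$$
|\zeta|\ge\zeta_0\equiv\tfrac12(\sigma_1^2-\sigma_2^2)-2\sigma_1|\vec s|. \tag{8}
$$

From (5), $N+\zeta_0=g^2$, $N-\frac12\zeta_0=u^2+h^2$ and $3|\vec s|=2h-g$. Therefore

$$
V\ge U(u,h,g)\equiv\frac\lambda4(g_+^2-1)_+^2+\frac\lambda2(1-u^2-h_+^2)_+^2+V_m\big((2h-g)_+\big). \tag{9}
$$

Now truncate:

$$
\hat u=\min(|u|,\tfrac{\sqrt3}2),\qquad \hat h=\max(h,\tfrac12),\qquad \hat g=\max(g,1). \tag{10}
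$$

No term of $U$ increases. The first is unchanged. The second becomes zero if $|u|$ is lowered, and otherwise cannot grow. The third becomes zero if $h$ is raised, and otherwise cannot grow. Thus

$$
E\ge\int\Big[|\nabla\hat u|^2+\hat u^2|\omega|^2+\tfrac12|\vec B|^2+|\nabla\hat h|^2+\tfrac12|\nabla\hat g|^2+U(\hat u,\hat h,\hat g)\Big]. \tag{11}
$$

### C. Locating the charge

Call a bounded polygonal set $X$ admissible if $\partial X$ misses $Z$. Let $q(X)\in Z_2$ be the sum of the homotopy classes of $O$ on its boundary curves. This charge is additive over sets with disjoint interiors. Define

$$
\Gamma(X)=\oint_{\partial X}|\omega|\,dl+\int_X|\vec B| .
$$

We first show that

$$
q(X)=1\quad\Longrightarrow\quad\Gamma(X)\ge2\pi. \tag{12}
$$

Give $SU(2)$ the bi-invariant Riemannian metric in which $1$ and $-1$ are at distance $2\pi$. The holonomy around a disk lies within $\int|\vec B|$ of $1$ (see also [10]). Indeed, sweep the disk once by based loops. The logarithmic derivative of the holonomy is the integral along the loop of the parallel-transported curvature times the normal velocity.

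By shrinking $X$ arbitrarily little and passing to an odd component, we may assume that it is connected, with disjoint simple boundary curves $\gamma_i$. Cut it into a disk. A product of conjugates of the holonomies of the $\gamma_i$ then lies within $\int_X|\vec B|$ of $1$.

Lifting $O$ to $SU(2)$ along $\gamma_i$ shows that the holonomy of $\gamma_i$ lies within $\oint_{\gamma_i}|\omega|$ of $(-1)^{q_i}$, where $q_i$ is the class of $O$ on that curve. These signs are central, so the same product lies within $\oint_{\partial X}|\omega|$ of $-1$. This proves (12).

Next, *there is a point $z_0\in Z$ such that $\Gamma(X)\ge2\pi$ for every admissible $X$ containing $z_0$, whatever its charge.* The argument is the uncrossing familiar from odd cuts in graphs [11].

Suppose there is no such point. By compactness, $Z$ is covered by finitely many admissible sets with $\Gamma<2\pi$. These generate finitely many sets under unions and differences, up to null sets. Among covers of $Z$ by such sets with $\Gamma<2\pi$, choose one with the least sum of areas. Counting boundary segments gives

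$$
\Gamma(X\setminus Y)+\Gamma(Y\setminus X)\le\Gamma(X)+\Gamma(Y).
$$

If two members $X,Y$ overlapped, one could therefore be replaced by its difference with the other, which would lower the sum of areas. So the members have disjoint interiors. Each has $q=0$ by (12), contradicting the total charge.

Take $z_0$ as the origin. Let $G\ge0$ be Lipschitz, locally constant near $Z$, and tend to zero at infinity. Then

$$
\int\big(|\omega||\nabla G|+|\vec B|\,G\big)\ge2\pi G(0). \tag{13}
$$

For compactly supported piecewise linear $G$, the left side is $\int_0^\infty\Gamma(\{G>t\})\,dt$, and (13) follows. In general, approximate $(G-\epsilon)_+$ in $W^{1,1}$ by such functions without changing it near $Z$, and let $\epsilon\to0$.

### D. Rearrangement

A star denotes symmetric decreasing rearrangement. Put $\rho=\sqrt2\,\hat u$ and $\rho_\infty=\sqrt{3/2}$. From now on $f=\rho_\infty-(\rho_\infty-\rho)^*$ is the increasing rearrangement of $\rho$. We prove that there is a function $0\le k\le1$, with $k(0)=1$, such that

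$$
\int\big(|\nabla\rho|^2+\rho^2|\omega|^2+|\vec B|^2\big)\ge2\pi\int_0^\infty\Big(f'^2+\frac{f^2k^2}{r^2}+\frac{k'^2}{r^2}\Big)r\,dr. \tag{14}
$$

This is the $Z_2$ counterpart of the Abelian inequality of [8].

It suffices to treat $(\min(\rho,\rho_\infty-\epsilon)-\epsilon)_+$ in place of $\rho$. This replacement lowers the left side. As $\epsilon\to0$, the rearrangements converge uniformly. The bound on $\int k'^2dr/r$ gives a subsequence of the functions $k$ converging locally uniformly on $[0,\infty)$, and the right side is lower semicontinuous.

We may thus assume that $\rho$ is Lipschitz, vanishes near $Z$, and equals a constant $\nu>0$ outside a compact set. Then $f$ is Lipschitz, vanishes exactly on an interval $[0,r_0]$ with $r_0>0$, and equals $\nu$ for large $r$.

**The radial gauge field.** Solve

$$
k'=-rb,\qquad b'=-j,\qquad j=f^2k/r
$$

inwards, starting from the Bessel functions $k=rK_1(\nu r)$ and $b=\nu K_0(\nu r)$. Normalize to $k(0)=1$. Both $k$ and $b$ are positive and non-increasing. Integrating $(kb)'$ gives

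$$
\int_0^\infty\big(f^2k^2/r^2+b^2\big)r\,dr=b(0). \tag{15}
$$

**The gain in gradient energy.** Where $f'(r)>0$, write the length of $\{\rho=f(r)\}$ as $2\pi(r+\delta(r))$. Elsewhere put $\delta=0$. In the first case $\{\rho<f(r)\}$ has area $\pi r^2$, so $\delta\ge0$ by the isoperimetric inequality. The coarea formula and Cauchy–Schwarz between neighboring levels give

$$
\int|\nabla\rho|^2\ge2\pi\int f'^2\frac{(r+\delta)^2}{r}dr=2\pi\int f'^2r\,dr+\mathcal D,
\qquad
\mathcal D=2\pi\int f'^2\Big(2\delta+\frac{\delta^2}r\Big)dr. \tag{16}
$$

We will show that the other two terms in (14) fall below their radial value by at most $\mathcal D$.

**A test function.** Factor $j=mw$, where

$$
m(r)=\exp\Big[-\int_{r_0}^r(j'/j)_-\,d\tau\Big]\qquad(r\ge r_0),
$$

and set $w=0$ on $[0,r_0]$. Since $f$ is non-decreasing, $(j'/j)_-\le-(\log(k/r))'$. Hence $m$ is positive, locally Lipschitz and non-increasing, and

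$$
c\equiv\frac w{f^2}=\frac k{rm}
$$

is non-increasing for $r>r_0$. Moreover $mw'=(j')_+$ and $j'\le k(2ff'/r-f^2/r^2)\le kf'^2$. Therefore

$$
0\le mk\,w'\le f'^2. \tag{17}
$$

In particular $w$ is constant wherever $f$ is. So $w=W(f)$ with $W$ continuous and non-decreasing, $W(0)=0$, and $m\to0$ at infinity.

For unit vectors $\xi$, define

$$
w_\xi(t)=\min_{x\cdot\xi=t}W(\rho(x)),\qquad L(x)=\sup_\xi\int_0^{(x\cdot\xi)_+}w_\xi(t)\,dt .
$$

Every line separating $x$ from $y$ meets the segment $[x,y]$. Thus $|L(x)-L(y)|\le|x-y|\max_{[x,y]}W(\rho)$, and $|\nabla L|\le W(\rho)$. The function $L$ grows linearly at infinity, and its sublevel sets are intersections of half-planes.

Define $d(x)\ge r_0$ by $\int_0^{d(x)}w=L(x)$, and set $G=b(d)$. As a function of $L$, $G$ has derivative $-m(d)$. It is therefore allowed in (13), with $G(0)=b(0)$ and $|\nabla G|=m(d)|\nabla L|$. Completing squares in (13) gives

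$$
\int\big(\rho^2|\omega|^2+|\vec B|^2\big)\ge4\pi b(0)-I,\qquad
I=\int\Big(m(d)^2\frac{|\nabla L|^2}{\rho^2}+b(d)^2\Big). \tag{18}
$$

Quotients are taken to be zero where $\rho=0$.

**The size of its level sets.** For $r>r_0$, let $H_r(\xi)$ be the support function of the compact convex set $C_r=\{d\le r\}$. Let $\ell(\tau,\xi)$ be the measure of those $t>0$ for which the line $x\cdot\xi=t$ meets $\{\rho<f(\tau)\}$. Since $\int_0^{H_r(\xi)}w_\xi\le\int_0^rw$,

$$
w(r)H_r(\xi)\le\int_0^rw+\int_0^\infty\big(w(r)-w_\xi(t)\big)_+dt
\le\int_0^rw+\int_0^rw'(\tau)\,\ell(\tau,\xi)\,d\tau .
$$

A line that meets a bounded open set meets its boundary at least twice. Crofton's formula then gives $\int_{S^1}\ell\,d\xi\le2\pi(\tau+\delta(\tau))$ for almost every $\tau$ with $w'(\tau)>0$. By Cauchy's formula, the perimeter of $C_r$ is $\int_{S^1}H_r\,d\xi$. Together with the isoperimetric inequality, this yields

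$$
\operatorname{Per}C_r\le2\pi(r+\bar\delta),\qquad |C_r|\le\pi(r+\bar\delta)^2,\qquad
\bar\delta(r)=\frac1{w(r)}\int_0^rw'\delta\,d\tau. \tag{19}
$$

**The estimate of $I$.** Because $|\nabla L|\le W(\rho)$,

$$
\frac{|\nabla L|^2}{\rho^2}\le c(r)|\nabla L|+W(\rho)\Big(\frac{W(\rho)}{\rho^2}-c(r)\Big)_+ .
$$

By the coarea formula and (19), the first term integrates over $C_r$ to at most $2\pi c(r)\int_{r_0}^r(\tau+\bar\delta)w\,d\tau$. The second depends only on $\rho$. Since $c$ is non-increasing, its integral over the whole plane is $2\pi\int_{r_0}^rw(\tau)(c(\tau)-c(r))\tau\,d\tau$. The product $w\bar\delta$ is non-decreasing, so

$$
\int_{C_r}\frac{|\nabla L|^2}{\rho^2}\le2\pi\int_{r_0}^r\frac{w^2}{f^2}\,\tau\,d\tau+2\pi\,\frac{k\,w\,\bar\delta}{m}(r).
$$

Integrate this against $-2mm'\,dr$, and integrate the area bound in (19) against $-(b^2)'dr=2bj\,dr$. The left sides add up to $I$. Using (15), we find

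$$
\begin{aligned}
I&\le2\pi b(0)+2\pi\int_{r_0}^\infty w\Big[-2m'k\,\bar\delta-mk'\Big(2\bar\delta+\frac{\bar\delta^2}r\Big)\Big]dr\\
&\le2\pi b(0)-2\pi\int_{r_0}^\infty(mk)'\,w\Big(2\bar\delta+\frac{\bar\delta^2}r\Big)dr .
\end{aligned}
$$

Jensen's inequality gives $w(2\bar\delta+\bar\delta^2/r)\le\int_{r_0}^rw'(2\delta+\delta^2/\tau)\,d\tau$. Exchanging the integrals and using (17),

$$
I\le2\pi b(0)+2\pi\int_{r_0}^\infty mk\,w'\Big(2\delta+\frac{\delta^2}\tau\Big)d\tau\le2\pi b(0)+\mathcal D .
$$

Adding (16) and (18), and using (15) once more, proves (14).

**The remaining terms.** We use two standard facts about non-negative functions vanishing at infinity [12, Lemma 7.17 and Theorem 3.5]. Rearrangement does not increase the Dirichlet integral. Also, $\int J(\phi^*-\psi^*)\le\int J(\phi-\psi)$ for convex $J\ge0$ with $J(0)=0$.

Put $h^*=\frac12+(\hat h-\frac12)^*$ and $g^*=1+(\hat g-1)^*$. The integral of the first term of $U$ is unchanged by rearrangement. The second and third terms are convex functions of the differences

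$$
(\tfrac34-\hat u^2)-(\hat h^2-\tfrac14)\qquad\text{and}\qquad(2\hat h-1)-(\hat g-1),
$$

so their integrals do not increase. Equations (11) and (14) now give $E\ge\mathcal E[f/\sqrt2,h^*,g^*,k]$ for every field in $\mathcal C$, where

$$
\mathcal E[u,h,g,k]=2\pi\int_0^\infty\Big[\frac{k'^2}{2r^2}+u'^2+\frac{k^2u^2}{r^2}+h'^2+\frac{g'^2}2+U(u,h,g)\Big]r\,dr. \tag{20}
$$

### E. The bound is attained

Let $T$ be the infimum of (20) over locally absolutely continuous profiles with $k(0)=1$ and $(u,h,g)\to(\frac{\sqrt3}2,\frac12,1)$ at infinity. We have shown that $E\ge T$ on $\mathcal C$.

Apply (10) to a minimizing sequence, and truncate $k$ to $[0,1]$. On the truncated range, $U$ is coercive and vanishes only at the vacuum values. The sequence is therefore bounded in $H^1_{\rm loc}(0,\infty)$, and Cauchy–Schwarz gives $|1-k|\le Cr$. A subsequential limit has $\mathcal E\le T$ and $k(0)=1$. It has the required limit at infinity because its energy on $[R,R+1]$ tends to zero. Thus the minimum is attained.

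Consider any minimizer with values in the truncated range. With $\Lambda=\lambda(1-u^2-h^2)_+$ and $Y=V_m'((2h-g)_+)$, it satisfies

$$
\begin{aligned}
\Delta u&=k^2u/r^2-\Lambda u, &\qquad \Delta h&=-\Lambda h+Y,\\
\Delta g&=\lambda(g^2-1)g-Y, &\qquad (k'/r)'&=2u^2k/r .
\end{aligned} \tag{21}
$$

The planar fields $ue^{i\theta},h,g$ are in $H^1_{\rm loc}$. So is $(1-k)\nabla\theta$, which is bounded and divergence free and has square-integrable curl. A point has zero capacity, so their elliptic equations hold weakly across the origin. Elliptic regularity makes these fields $C^2$, and $u(0)=0$.

We now show that the positive parts in $U$ are inactive. On the set where $2h<g$, we have $Y=0$ and

$$
\Delta(2h-g)=-2\Lambda h-\lambda(g^2-1)g\le0. \tag{22}
$$

Since $2h-g\to0$ at infinity, the minimum principle shows that this set is empty. On the set where $u^2+h^2>1$, we have $\Lambda=0$ and

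$$
\tfrac12\Delta(u^2+h^2)=u'^2+h'^2+k^2u^2/r^2+hY\ge0. \tag{23}
$$

The maximum principle shows that this set is empty too.

Hence $U=V$ on the configuration (3) built from these profiles. Direct substitution shows that (21) are then its full field equations. The configuration is smooth, and its frame turns by $2\pi$ around a large circle. It belongs to $\mathcal C$ and has energy $T$. This proves $\min_{\mathcal C}E=T$.

### F. The form of every minimizer

Take any field in $\mathcal C$ with $E=T$. All the inequalities leading to $E\ge T$ are then equalities.

Its rearranged profiles minimize (20) and are monotone. They solve (21) without the positive parts, so they are analytic for $r>0$. None of the three scalar profiles is constant. Indeed, $g\equiv1$ would force $Y\equiv0$ and $h\equiv\frac12$. In turn, $h\equiv\frac12$ would force $Y\equiv\Lambda\equiv0$, contradicting $u(0)=0$. They are therefore strictly monotone, with isolated critical points in $r>0$.

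At a zero of $2h-g$, (22) would be strict, which is impossible at a minimum. Then $Y>0$, and (23) excludes $u^2+h^2=1$ in the same way. Thus the rearranged profiles satisfy (4).

**The invariants are radial.** The Brothers–Ziemer theorem [13] concerns a non-negative compactly supported $H^1$ function whose Dirichlet integral equals that of its rearrangement. If the critical set of the rearrangement between its extreme values has measure zero, the function is a translate of the rearrangement.

Equality for $\hat g-1$ implies equality for each $(\hat g-t)_+$ with $t>1$, because the parts above and below $t$ obey the inequality separately. All these translates have the same center, the maximum point of $\hat g$. After a translation, $\hat g=g^*$.

The right side of (11) remains at least $T$ under compactly supported variations of $\hat h$ and $\hat g$, since one can truncate and rearrange again. So $\hat h$ and $\hat g$ satisfy their equations in (21), with $\hat u$ in place of $u$. The equation for $g$ determines $Y>0$, and hence $\hat h=h^*$. The equation for $h$ then determines $\Lambda>0$, and hence $\hat u=f/\sqrt2$.

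The truncations are thus inactive. We have $Z=\{0\}$, $\sigma_1>1>\sigma_2$, and $\vec s\ne0$ for $r>0$.

**The gauge field is Abelian.** Equality in (7) forces $p_i=\omega_i^2=\omega_i^3=0$ in (6). So the eigenvector $v$ is constant, and the smooth unit triplet $Mv/\sigma_1$ is covariantly constant. Choose a gauge in which it equals $(0,0,1)$. Then $\vec A_i=(0,0,A_i)$.

Equality in (9) forces equality in (8). Hence $\vec s$ lies along the third axis, and we choose the sign of $v$ so that $\vec s=(0,0,-|\vec s|)$. The two terms in $\zeta$ must be antiparallel, which means

$$
(\cos\alpha,\sin\alpha)=(\cos2\alpha,-\sin2\alpha).
$$

Thus $v$ is one of the $e_a$. After relabelling, $\vec\Phi_1=(0,0,g)$ and $\vec\Phi_{2,3}=(\pm\psi,-h)$. Here $\psi$ is a complex field of modulus $u(r)$ and odd winding number $n$.

**The phase.** We may now identify $\omega$ with $\nabla\arg\psi+A$. Stokes' theorem gives

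$$
\oint_{|x|=r}\omega\cdot dl-\int_{|x|<r}B=2\pi n .
$$

By (21) and finite energy, $b=-k'/r$ decreases to zero, $b(0)>0$, and (15) holds. Equality in (14) gives $\int(\rho^2|\omega|^2+B^2)=2\pi b(0)$. Multiply the Stokes identity by $-b'=\rho^2k/r$ and integrate over $r$. This evaluates the cross terms in

$$
\int\Big[\rho^2\big|\omega-\operatorname{sgn}(n)\,k\nabla\theta\big|^2+\big(B+\operatorname{sgn}(n)\,b\big)^2\Big]=4\pi b(0)\,(1-|n|).
$$

So $|n|=1$ and both squares vanish. A gauge rotation about the third axis now gives (3). This completes the proof of the theorem. ∎

### G. Comparison of the energies

Neither Ansatz of [4] is of the form (3) with $g>1$. The theorem and (1) therefore give, for all couplings,

$$
T<E^{(II)}\le\frac{\sqrt6}4\,E^{(I)}. \tag{24}
$$

The first gap can be arbitrarily large. Take $g=1$, $h=\cos\chi$ and $u=\sin\chi$, with $0\le\chi\le\pi/3$, $\chi(0)=0$ and $\chi(\infty)=\pi/3$. The energy becomes

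$$
\mathcal E_\infty=2\pi\int_0^\infty\Big[\frac{k'^2}{2r^2}+\chi'^2+\frac{k^2\sin^2\chi}{r^2}+V_m(2\cos\chi-1)\Big]r\,dr ,
$$

which does not contain $\lambda$. Hence $T\le T_\infty\equiv\inf\mathcal E_\infty<\infty$, and $E^{(II)}/T\to\infty$ as $\lambda\to\infty$.

In fact $T\to T_\infty$. The compactness argument of Sec. E applies to the minimizers as $\lambda\to\infty$. By (4) and the bound on the potential, any limit has $g=1$ and $u^2+h^2=1$. Lower semicontinuity gives $\liminf T\ge T_\infty$.

For $\mu^2=\frac12$ and $\lambda_4=0$, the functional has the Bogomolny form of Schroers' gauged sigma models [14]:

$$
\mathcal E_\infty=2\pi+2\pi\int_0^\infty\Big[\Big(\chi'-\frac{k\sin\chi}r\Big)^2+\frac12\Big(\frac{k'}r+2\cos\chi-1\Big)^2\Big]r\,dr .
$$

Both squares can be made to vanish. Solve the two first-order equations with $k(0)=1$ and $\tan(\chi/2)\sim ar$, where $a>0$. While $k>0$ and $\chi<\pi/3$, we have $1-r^2/2\le k\le1$, and so

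$$
are^{-r^2/4}\le\tan(\chi/2)\le ar .
$$

For large $a$, $\chi$ reaches $\pi/3$ first. For small $a$, $k$ reaches zero first. Both exits are transversal, so they occur on disjoint open sets of values of $a$. The equilibrium $(\chi,k)=(\pi/3,0)$ cannot be reached at finite $r$. Some solution therefore never exits. It is monotone, and the equations force it to converge to that equilibrium.

Restoring units, we obtain

$$
T\le2\pi\eta^2\ \text{ for all }\lambda,\qquad \lim_{\lambda\to\infty}T=2\pi\eta^2
\qquad(2\mu^2=e^2\eta^2,\ \lambda_4=0). \tag{25}
$$

## III. Conclusions

We have characterized the ground states of the $Z_2$ sector of the three-triplet model for all couplings. Axial symmetry, the Abelian character of the flux and the presence of one non-winding triplet all follow from minimality. The preference for the Type II texture found in [3, 4] therefore holds against every configuration in the sector.

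The core differs from the one proposed in [4]. By (4), the total magnetization $\sum_a\vec\Phi_a=(0,0,g-2h)$ does not vanish. The two winding triplets tilt towards each other and coincide at the center, while the third is stretched. Canted cores also occur in the $Z_2$ vortex crystals of the Kitaev–Heisenberg model [15]. In the gauge theory, canting lets the triplets keep nearly constant length, which is why the tension stays finite at large $\lambda$.

We have not shown that the minimizing profiles of (20) are unique, or decided whether the Type I vortex can be metastable. It would also be useful to repeat the zero-mode analysis of [5] in the background (3), where $h$ and $g$ depend on $r$.
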